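\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Jp}{J/\psi\,}
\newcommand{\Bds}{\ensuremath{B_{d,s}\to J/\psi\,\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\bar\lambda^2}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Weak phases and branching ratios from \Bds\ without first-order SU(3) breaking, and an extension to $B_s\to J/\psi\,\phi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation between the $CP$ observables of \Bds, $\Jp K_S$ and $\Jp\pi^0$ is derived in which the penguin contributions cancel together with their first-order SU(3) breaking. No decay topology is neglected, and neither the $\eta$--$\eta'$ mixing angle nor a form factor is needed. Up to a possible twofold ambiguity, the relation determines the difference of mixing phases $\phi_d-\phi_s$ with a hadronic error of second order in SU(3) breaking, where existing flavour-symmetry strategies have errors of first order. Together with $\Delta m_d/\Delta m_s$ it fixes the angle $\gamma$. It is shown that no other combination of $\phi_d$, $\phi_s$ and $\gamma$ is protected in this way. A companion sum rule for the \Bds\ branching ratios is obtained and agrees with data, and an analogous rule is given for the $B_{d,s}\to\eta$ form factors. Finally, the phase relation is extended to $B_s\to\Jp\phi$.
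\end{abstract}

\section{Introduction}

The precision of the mixing phases $\phi_d$ and $\phi_s$ measured in $B\to\Jp X$ decays is ultimately limited by amplitudes proportional to $V_{ub}$, usually called penguins. Flavour symmetry relates these to $b\to d$ decays, where they are easier to see. Fleischer used the pair $B_{d,s}\to\Jp K_S$ for this purpose and for extracting $\gamma$ \cite{Fleischer}. Skands carried the method over to \Bds\ and estimated the branching ratios to about 40\% \cite{Skands}. His analysis takes the $\eta$--$\eta'$ mixing angle $\theta_P$ as input, drops the annihilation topologies, and is subject to SU(3) breaking at first order. Further symmetry relations for these modes were given in \cite{DLO}. Fleischer, Knegjens and Ricciardi turned the strategy into a control of the penguins in $B_s\to\Jp\eta^{(\prime)}$, again in the SU(3) limit and without annihilation \cite{FKR}.

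To compare later work, let $\eps\simeq0.2$--$0.3$ measure SU(3) breaking and $\delta_I\simeq0.01$ isospin breaking. Let $a$ be the penguin-to-tree ratio in the $b\to d$ modes, and $\lb\simeq0.053$ its additional suppression in the $b\to s$ modes. The uncorrected phase shift is $\Ord(\lb a)$. Control channels \cite{Fleischer,CPS,DFM} reduce it to $\Ord(\lb a\eps)$. Jung included first-order breaking in the leading amplitude, but not in the penguin \cite{Jung}. The relation of Ligeti and Robinson needs no diagrammatic assumptions and has errors $\Ord(\lb a\eps,\lb a^2,\delta_I)$ \cite{LR}. To our knowledge, the term $\lb a\eps$ is present in every symmetry method proposed for these decays. It already matters: LHCb has found that SU(3) breaking may exceed the experimental uncertainty on the penguin shift of $\phi_s$ \cite{LHCbrho}. (For a dynamical approach, see \cite{FNW}.)

In this paper we show that the two $\eta$ modes allow this term to be removed from $\phi_d-\phi_s$. The remaining error is $\Ord(\lb a\eps^2,\lb a\delta_I)$, with all topologies included. The starting point is a linear amplitude identity of the Gell-Mann--Okubo type, and the methods for finding such identities are standard \cite{GLR,GGS}. Second-order rate sum rules are also known for charm decays governed by a single weak amplitude \cite{master}. The difficulty here is that each decay has two weak amplitudes, and that the strong phases between different decays cannot be measured. Our main result is a nonlinear form of the identity from which those phases disappear.

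We also show that $\phi_d-\phi_s$ is the only protected combination. In particular, the extraction of $\gamma$ from a ratio of rates, as in \cite{Fleischer,Skands}, cannot be freed of first-order breaking by these symmetry relations. As an addendum, we treat the vector modes.

The paper is organized as follows. Section~\ref{sec:ana} sets up the observables and derives the amplitude identity. Section~\ref{sec:extract} contains the phase relation, its use and its limits. Branching ratios are discussed in sections~\ref{sec:br} and~\ref{sec:ll}, and $B_s\to\Jp\phi$ in section~\ref{sec:vec}. We conclude in section~\ref{sec:concl}.

\section{Analysis of \Bds}
\label{sec:ana}

We consider the six decays in table~\ref{tab:modes}. With $\lambda_p^q=V_{pb}^*V_{pq}$, CKM unitarity gives
\begin{equation}
H_{\rm eff}=\sum_{q=d,s}\left(\lambda_c^q\,O_c^q+\lambda_u^q\,O_u^q\right)+\text{h.c.}
\end{equation}
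Each pair $(O_p^d,O_p^s)$ is a $U$-spin doublet, also when the QCD and electroweak penguin operators are included. The amplitude for mode $f$ is written as $2(p_B\cdot\epsilon_\psi^*)\,g_f\lambda_c^qA_f$, where $g_f$ is a Clebsch--Gordan factor. For the decay and its $CP$ conjugate,
\begin{equation}
A_f=c_f+z_qu_f,\qquad \bar A_f=c_f+z_q^*u_f,\qquad r_f\equiv u_f/c_f .
\end{equation}
The $c_f$ and $u_f$ are the full hadronic matrix elements of $O_c^q$ and $O_u^q$. The CKM ratios are
\begin{equation}
z_q\equiv\lambda_u^q/\lambda_c^q=\zeta_qe^{i\gamma},\qquad \zeta_d=-R_b,\qquad\zeta_s=\lb R_b ,
\end{equation}
with $R_b=|\lambda_u^d/\lambda_c^d|$ and $\lb=|V_{us}V_{cd}/V_{ud}V_{cs}|$. We have dropped a phase of order $10^{-3}$ in $\zeta_s$, which is a per mille correction to the penguin term.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|c|c|}\hline
$f$ & decay & $q$ & $g_f$ & $w_f$ & $n_f$\\\hline
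1 & $B_d\to\Jp K^0$ & $s$ & $1$ & $1$ & $0$\\
2 & $B_s\to\Jp\bar K^0$ & $d$ & $1$ & $1$ & $0$\\
3 & $B_d\to\Jp\pi^0$ & $d$ & $-1/\sqrt2$ & $-1/2$ & $-1$\\
4 & $B_d\to\Jp\eta$ & $d$ & $1/\sqrt6$ & $-1/2$ & $1$\\
5 & $B_s\to\Jp\eta$ & $s$ & $-2/\sqrt6$ & $-1$ & $-1/2$\\
6 & $B_s\to\Jp\pi^0$ & $s$ & $1/\sqrt2$ & & \\\hline
\end{tabular}
\caption{The six modes. The $\eta$ is the physical meson. Sums over $f$ run from 1 to 5, and $\sum w_f=0$.\label{tab:modes}}
\end{table}

All six decays are observed in $CP$ eigenstates, the kaons as $K_S$. We collect their time-dependent observables in one complex phase $\Phi_f$:
\begin{equation}
e^{-i\Phi_f}\equiv e^{-i\phi_B}\,\bar A_f/A_f,\qquad x_f\equiv\Phi_f-\phi_B ,
\label{eq:Phi}
\end{equation}
where $\phi_B=\phi_d$ or $\phi_s$ is the mixing phase of the decaying meson. In the conventions of \cite{Fleischer,DFM}, with $\eta_f$ the $CP$ eigenvalue,
\begin{equation}
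\mathcal{A}^{dir}_{CP}=-\tanh\Im\Phi_f,\qquad
\eta_f\mathcal{A}^{mix}_{CP}=\frac{\sin\Re\Phi_f}{\cosh\Im\Phi_f}.
\end{equation}
Thus $\Re\Phi_f$ is the usual effective mixing phase. The small known effects of the neutral kaon system and of $CP$ violation in mixing \cite{GKL} are taken to have been corrected for. The $CP$ averaged width is
\begin{equation}
\Gamma_f=\frac{p_f^3}{2\pi m_{J/\psi}^2}\,g_f^2|\lambda_c^q|^2\rho_f^2,\qquad
\rho_f^2\equiv\tfrac12\left(|A_f|^2+|\bar A_f|^2\right),
\label{eq:width}
\end{equation}
with $p_f$ the final-state momentum. Together with $\mathcal{A}^{dir}_{CP}$ it gives $|A_f|$ and $|\bar A_f|$.

Our assumptions are the following.
\begin{enumerate}
\item The decay amplitudes are those of the Standard Model. The phases $\phi_d$ and $\phi_s$ are arbitrary.
\item The matrix elements can be expanded in the SU(3)-breaking quark mass term, of relative size $\eps$. The singlet is not degenerate with the octet in the symmetry limit. Mixing of the $\eta$ with the $\eta'$, or with a gluonic state, is therefore part of this expansion.
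\item The small numbers $\delta_I$ and $\lb$ are counted as $\Ord(\eps^2)$.
\end{enumerate}
We write $C$ for the symmetry limit of $c_1$, and $\U$ for the typical size of the matrix elements of $O_u^q$, whatever their topology. Then $a\equiv R_b\,\U/|C|$. For the phase relation we only need $a$ to be small enough that $A_f$ and $\bar A_f$, $f\le5$, stay of order $C$.

\subsection{The time-independent amplitudes}

Let $X$ stand for either $c$ or $u$. Describe the light meson by its traceless flavour matrix $P$, so that $\pi^0$ is ${\rm diag}(1,-1,0)/\sqrt2$ and $\eta$ is ${\rm diag}(1,1,-2)/\sqrt6$ in the basis $(u,d,s)$. This only labels the states, since mixing is contained in the breaking terms. Let $T_{q'q}(P)=g_fX_f$ be the matrix element for $B_{q'}$ to decay through $\bar b\to\bar q$. It is a $2\times2$ matrix in $U$-spin space and is linear in $P$.

In the symmetry limit there is one amplitude for the $U$-spin triplet and one for the singlet, so
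\begin{equation}
T_{q'q}(P)=X^{(0)}P_{q'q}+E_X\,\delta_{q'q}P_{uu}.
\end{equation}
The second term is the exchange topology, and it alone contributes to mode 6. Apart from electroweak penguins, $O_c^s$ is an isoscalar. Hence $c_6=\Ord(\delta_I)C$ to all orders in $\eps$. With $U\equiv u^{(0)}$ and $E\equiv E_u$ we have, for $f\le5$,
\begin{equation}
\begin{aligned}
c_f&=C\,[1+\Ord(\eps)], & c_6&=\Ord(\eps^2)\,C,\\
u_f&=U+n_fE+\Ord(\eps)\,\U,\qquad & u_6&=E+\Ord(\eps)\,\U .
\end{aligned}
\label{eq:zero}
\end{equation}

We now include the breaking. The mass term is the sum of a $U$-spin singlet and a triplet proportional to $\sigma_3$. Let $\Pi$ be a traceless matrix in the $(d,s)$ block, that is, a member of the meson triplet. The product of two triplets contains one triplet and one singlet, which are the representations available to $T$. The most general form through first order is therefore
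\begin{equation}
T(\Pi)=t_0\,\Pi+t_1\,[\sigma_3,\Pi]+t_2\tr(\sigma_3\Pi)\,\mathbf 1+\Ord(\eps^2).
\end{equation}
This gives
\begin{equation}
\begin{aligned}
T_{ds}(K^0)&=t_0+2t_1,\qquad & T_{dd}(\sigma_3)&=t_0+2t_2,\\
T_{sd}(\bar K^0)&=t_0-2t_1, & T_{ss}(\sigma_3)&=-t_0+2t_2 ,
\end{aligned}
\end{equation}
and so $T_{ds}(K^0)+T_{sd}(\bar K^0)=T_{dd}(\sigma_3)-T_{ss}(\sigma_3)$. The matrix $\sigma_3={\rm diag}(0,1,-1)$ equals $-\pi^0/\sqrt2+\sqrt{3/2}\,\eta$. Inserting the $g_f$, we find $T_{dd}(\sigma_3)=\frac12(X_3+X_4)$ and $T_{ss}(\sigma_3)=-X_5-\frac12X_6$. Thus
\begin{equation}
\sum_fw_fX_f\equiv X_1+X_2-\tfrac12X_3-\tfrac12X_4-X_5=\tfrac12X_6+\Ord(\eps^2),
\label{eq:sum}
\end{equation}
where the error is in units of $C$ for $X=c$ and of $\U$ for $X=u$. A singlet admixture in the $\eta$ adds the same amount to $T_{dd}$ and $T_{ss}$ at first order. This is why $\theta_P$ does not appear.

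Full SU(3) gives no further constraint at this order. With $M={\rm diag}(0,0,1)$, the following invariants are allowed, and they contribute to $(X_1,\dots,X_6)$ as shown:
\begin{equation}
\begin{array}{ll@{\qquad}ll}
P_{q'q}: & (1,1,1,1,1,0), & \delta_{q'q}\tr(MP): & (0,0,0,-2,1,0),\\
(MP)_{q'q}: & (0,1,0,0,1,0), & \delta_{q'q}P_{uu}: & (0,0,-1,1,-\tfrac12,1).\\
(PM)_{q'q}: & (1,0,0,0,1,0), & &
\end{array}
\end{equation}
The five vectors are independent and span the hyperplane~(\ref{eq:sum}). The four with $X_6=0$, which are those allowed for $c$, span its intersection with $X_6=0$. Equations~(\ref{eq:zero}) and~(\ref{eq:sum}) are therefore the complete content of the symmetry for these modes. Without the $\eta$ modes, no relation for the $u_f$ survives first-order breaking.

\section{Extracting $\phi_d-\phi_s$ and $\gamma$ from \Bds}
\label{sec:extract}

\subsection{A relation without unobservable phases}

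Equation~(\ref{eq:sum}) cannot be used as it stands, because the relative phases of the $c_f$ are of first order in $\eps$ and are not observable. To eliminate them, write $c_f=C(1+d_f)$, $p=U/C$ and $e=E/C$. By eq.~(\ref{eq:zero}), $r_f=p+n_fe$ at lowest order. Up to terms $\Ord(\eps^2\U/C)$, which we omit in the next two equations,
\begin{equation}
\frac{u_f}{C}=r_f(1+d_f)=r_f+(p+n_fe)\,d_f .
\end{equation}
Equation~(\ref{eq:sum}) for $X=u$ then reads
\begin{equation}
\sum_fw_fr_f=\frac{u_6}{2C}-p\sum_fw_fd_f-\frac e2\,(d_3-d_4+d_5).
\end{equation}
Equation~(\ref{eq:sum}) for $X=c$ gives $\sum w_fd_f=\Ord(\eps^2)$, which removes the second term. In the last term $e$ multiplies a first-order quantity, so it may be replaced by $u_6/C$. The right-hand side becomes $(u_6/2C)(1-d_3+d_4-d_5)$, and therefore
\begin{equation}
\boxed{\;r_1+r_2-\tfrac12r_3-\tfrac12r_4-r_5=\frac{u_6\,c_4}{2\,c_3\,c_5}+\Ord\!\left(\eps^2\,\frac{\U}{C}\right).\;}
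\label{eq:main}
\end{equation}
The left-hand side contains only ratios within a single decay. On the right-hand side, all the unobservable phases have combined into one overall phase. The modulus of eq.~(\ref{eq:main}) is thus a relation between observables and weak phases.

As a check, take the one-angle model of \cite{Skands}, but keep the topologies that were dropped there. Let $\eta=N_\eta(u\bar u+d\bar d)+S_\eta s\bar s$, so that $s\equiv2N_\eta+S_\eta=-\sqrt3\sin\theta_P$. Let $Y_X$ be the amplitude for producing the meson through its singlet component. Then
\begin{equation}
g_4X_4=N_\eta(X^{(0)}+E_X)+sY_X,\qquad g_5X_5=S_\eta X^{(0)}+N_\eta E_X+sY_X ,
\end{equation}
and the other modes keep their symmetric values. Direct substitution gives, exactly,
\begin{equation}
\sum_fw_fr_f-\frac{u_6c_4}{2c_3c_5}
=\frac{3\sin^2\theta_P\,(C+3Y_c)\left[(p+e)Y_c-Y_u\right]}{2\,(N_\eta C+sY_c)(S_\eta C+sY_c)} .
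\end{equation}
The violation is quadratic in $\theta_P$, as it should be. It is also proportional to the Zweig-suppressed $Y_X$, so in their absence the relation holds in this model for any $\theta_P$ and any $E$.

\subsection{The difference of mixing phases}

Equation~(\ref{eq:Phi}) says that $e^{-ix_f}=(1+z_q^*r_f)/(1+z_qr_f)$. Solving for $r_f$, and using $c_f=(z_q\bar A_f-z_q^*A_f)/(z_q-z_q^*)$, we obtain without approximation
\begin{align}
2\Im z_q\;r_f&=h(x_f), & h(x)&\equiv\frac{2\sin\gamma\,\sin(x/2)}{\sin(\gamma-x/2)},\label{eq:h}\\
|c_f|&=|A_f\bar A_f|^{1/2}\,\frac{|\sin(\gamma-x_f/2)|}{\sin\gamma},\quad &
|\Im z_q\;u_f|&=|A_f\bar A_f|^{1/2}\,|\sin(x_f/2)| .\label{eq:mod}
\end{align}
Now multiply eq.~(\ref{eq:main}) by $2\Im z_s=-2\lb\Im z_d$. With $\sigma\equiv\lb a\eps^2$, the result is
\begin{equation}
h(x_1)-h(x_5)-\lb\left[h(x_2)-\tfrac12h(x_3)-\tfrac12h(x_4)\right]=\Omega+\Ord(\sigma),
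\label{eq:hrel}
\end{equation}
where $\Omega\equiv\Im z_s\,u_6c_4/(c_3c_5)$. By eq.~(\ref{eq:mod}), its modulus is measurable:
\begin{equation}
|\Omega|=|A_6\bar A_6|^{1/2}\,|\sin(x_6/2)|\,\frac{|c_4|}{|c_3c_5|}\;\le\;\frac{\rho_6\,|c_4|}{|c_3c_5|}.
\label{eq:Omega}
\end{equation}

Put $k(x)\equiv h(x)-x=\frac12x^2\cot\gamma+\Ord(x^3)$. Since $x_1$ and $x_5$ are $\Ord(\lb a)$, the terms $k(x_1)$ and $k(x_5)$ are within the error $\sigma$. The linear terms of eq.~(\ref{eq:hrel}) contain the mixing phases only through $\phi_d-\phi_s$. We find
\begin{equation}
(1+\lb)(\phi_d-\phi_s)=W-\Omega+\Ord(\sigma),
\label{eq:delta}
\end{equation}
with
\begin{align}
W&\equiv\Phi_1-\Phi_5-\lb\left(\Phi_2-\tfrac12\Phi_3-\tfrac12\Phi_4+Q\right),\\
Q&\equiv k(x_2)-\tfrac12k(x_3)-\tfrac12k(x_4).
\end{align}

The quantities $Q$ and $|\Omega|$ still depend on the mixing phases, but there we may set $\phi_d=\Re\Phi_1$ and $\phi_s=\Re\Phi_5$. This shifts the $x_f$ by $\Ord(\lb a)$. As $k'(x_f)=\Ord(a)$ and $\rho_6=\Ord(\eps^2)|C|$, the effect on both $\lb Q$ and $|\Omega|$ is $\Ord(\sigma)$. An error $\delta\gamma$ changes them by $\Ord(\lb a^2\delta\gamma)$, so the present tree-level precision of $3^\circ$ \cite{DFM} is sufficient. The value of $R_b$ is not needed.

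The left-hand side of eq.~(\ref{eq:delta}) is real, so $\Im\Omega=\Im W+\Ord(\sigma)$. Hence
\begin{equation}
\boxed{\;\phi_d-\phi_s=\frac{\Re W\mp\sqrt{|\Omega|^2-(\Im W)^2}}{1+\lb}+\Ord(\lb a\eps^2),\;}
\label{eq:result}
\end{equation}
where the upper sign applies for $\Re\Omega>0$, and a negative radicand is replaced by zero. Everything on the right is measured. Isospin breaking enters only multiplied by $\lb a$, and no expansion in the $b\to d$ penguins has been made.

Two qualifications concern the square root.
\begin{itemize}
\item Its sign follows from the lowest-order relation $\Omega=\frac14\lb[h(x_3)-h(x_4)]+\Ord(\lb a\eps)$ if $|\Re\Omega|\gg\lb a\eps$. It is immaterial if $|\Omega|\lesssim\sigma$. In between there are two solutions.
\item The radicand has an error $\Ord(\sigma|\Omega|+\sigma^2)$. The root therefore has the stated error $\Ord(\sigma)$, unless $|\Omega|\gg\sigma$ and $\Omega$ is nearly imaginary. In that case the error can grow to $\Ord(\sqrt{\sigma|\Omega|})$.
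\end{itemize}
In all cases, and with no choice of sign,
\begin{equation}
\left|(1+\lb)(\phi_d-\phi_s)-W\right|=|\Omega|+\Ord(\sigma).
\end{equation}
An upper limit on $B_s\to\Jp\pi^0$ thus gives an interval for $\phi_d-\phi_s$ through eq.~(\ref{eq:Omega}). The imaginary part also gives a test among the direct $CP$ asymmetries, $|\Im W|\le|\Omega|+\Ord(\sigma)$. The estimate of the exchange amplitude in \cite{Jung} corresponds to $|\Omega|\lesssim1$~mrad, but we have not relied on it.

To illustrate the orders of magnitude, take $a=0.15$ and $\eps=0.3$. The uncorrected shift $2\lb a\sin\gamma$ is about 15~mrad. First-order breaking leaves about 4~mrad, and eq.~(\ref{eq:result}) about 1~mrad. A matching statistical precision requires of order $10^6$ perfectly tagged $B_s\to\Jp\eta$ decays, which points to a high-luminosity $Z$ factory. We know of no tagged time-dependent measurement of the $\eta$ modes, and so we quote no value.

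\subsection{The angle $\gamma$}

In the Standard Model $\phi_d-\phi_s=2\beta+2\beta_s$, and
\begin{equation}
\kappa\equiv\frac{1+z_d}{1+z_s}=\left|\frac{V_{td}V_{cs}}{V_{ts}V_{cd}}\right|e^{-i(\phi_d-\phi_s)/2}.
\end{equation}
Inserting $z_s=-\lb z_d$ and solving for $z_d$ gives
\begin{equation}
\gamma=\arg\frac{1-\kappa}{1+\lb\kappa}.
\end{equation}
The modulus of $\kappa$ comes from $\Delta m_d/\Delta m_s$. This is the universal unitarity triangle construction of \cite{UUT}, with $\sin2\beta$ replaced by eq.~(\ref{eq:result}). It remains valid if new physics multiplies both mixing amplitudes by the same complex factor.

The decay amplitudes now affect $\gamma$ only at order $\lb a\eps^2$, and $\theta_P$ is absent. The price is the lattice input for $\Delta m_d/\Delta m_s$, which will dominate the theoretical error on $\gamma$. Conversely, a tree-level $\gamma$ and eq.~(\ref{eq:result}) fix the apex of the triangle with no lattice input.

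\subsection{No other phase is protected}

One may ask whether $\gamma$ can be obtained equally well from the decay observables alone, or whether $\phi_d$ and $\phi_s$ can be separated. The answer is no. We use reparametrization invariance \cite{BS}. Its role in limiting extractions of $\gamma$ was discussed in \cite{JS}, and the weak sensitivity of $B\to\Jp P$ to $\gamma$ was seen in the fits of \cite{Jung}.

Replace $(\gamma,\phi_d,\phi_s)$ by $(\gamma',\phi_d+\chi,\phi_s+\chi)$, with $\sin\gamma'$ of order one, and define
\begin{equation}
\begin{aligned}
c_f'&=\frac{\sin(\gamma'+\chi/2)\,c_f+\zeta_q\sin(\gamma'-\gamma+\chi/2)\,u_f}{\sin\gamma'},\\
u_f'&=\frac{\zeta_q\sin(\gamma-\chi/2)\,u_f-\sin(\chi/2)\,c_f}{\zeta_q\sin\gamma'} .
\end{aligned}
\end{equation}
Then $A_f'=e^{-i\chi/2}A_f$ and $\bar A'_f=e^{i\chi/2}\bar A_f$, so every rate and every $\Phi_f$ is unchanged. Suppose that
\begin{equation}
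|\gamma'-\gamma|\lesssim\eps/a,\qquad|\chi|\lesssim\lb a\eps .
\label{eq:flat}
\end{equation}
Apart from mode-independent factors, the transformation then has the form $c_f'=c_f+\alpha_qu_f$ and $u_f'=u_f+\beta_qc_f$. Here $\alpha_q\U=\Ord(\eps)C$ and $\beta_qC=\Ord(\eps)\U$, and $\alpha_s$ carries an extra factor $\lb$. Equation~(\ref{eq:zero}) is therefore preserved.

To check eq.~(\ref{eq:sum}), split it into its $b\to s$ part, $X_1-X_5-\frac12X_6$, and its $b\to d$ part, $X_2-\frac12X_3-\frac12X_4$. By eq.~(\ref{eq:zero}), each part vanishes separately in the symmetry limit. The transformation multiplies these $\Ord(\eps)$ quantities by $\alpha_q$ or $\beta_q$, so it changes eq.~(\ref{eq:sum}) only at second order.

The primed amplitudes thus satisfy all the symmetry constraints and describe the same data. No analysis based on those constraints can resolve the ranges~(\ref{eq:flat}). In particular, the error on $\gamma$ from the method of \cite{Skands} is at least of order $\eps/a$, even if $\theta_P$ is known exactly. The transformation depends on the mode only through $q$, so adding further $U$-spin multiplets of final states does not help. Progress in these two directions needs information of another kind, such as a calculation of the breaking.

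\section{Branchings for \Bds}
\label{sec:br}

Since $|c_f|=|C|\,[1+\Re d_f+\Ord(\eps^2)]$, eq.~(\ref{eq:sum}) also holds for the moduli:
\begin{equation}
\sum_fw_f|c_f|=\Ord(\eps^2)\,|C| .
\end{equation}
This can be tested for any $a$ by means of eq.~(\ref{eq:mod}). For the untagged rates we use $\rho_f=|c_f|\,[1+\Re z_q\Re r_f+\Ord(a^2)]$. In the $b\to s$ modes the penguin term is $\Ord(\lb a)$. In the $b\to d$ modes it appears in the combination $r_2-\frac12r_3-\frac12r_4$, which vanishes in the symmetry limit. Therefore
\begin{equation}
\tfrac12\rho_4+\rho_5=\rho_1+\rho_2-\tfrac12\rho_3+\Ord(\eps^2,a\eps,a^2)\,|C| .
\label{eq:rate}
\end{equation}
For $a\lesssim\eps$, as the data suggest \cite{Jung,DFM}, all corrections are of second order. The mixing-independent rate relations of \cite{DLO}, in contrast, require exact SU(3) and the Zweig rule.

Table~\ref{tab:br} lists the $\rho_f$ obtained from eq.~(\ref{eq:width}), with $|V_{cd}/V_{cs}|^2=0.0534$. The time-integrated $B_s$ branching ratios are converted with the lifetime of the relevant mass eigenstate \cite{BRs}. Correlations are ignored.

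\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
decay & branching ratio & $\tau$ (ps) & $p_f$ (GeV) & $\rho_f$\\\hline
$B_d\to\Jp K^0$ & $(8.91\pm0.21)\times10^{-4}$ & 1.517 & 1.683 & $1.000\pm0.012$\\
$B_s\to\Jp\bar K^0$ & $(4.12\pm0.30)\times10^{-5}$ & 1.622 & 1.743 & $0.854\pm0.031$\\
$B_d\to\Jp\pi^0$ & $(1.66\pm0.10)\times10^{-5}$ & 1.517 & 1.728 & $0.803\pm0.024$\\
$B_d\to\Jp\eta$ & $(1.23\pm0.19)\times10^{-5}$ & 1.517 & 1.673 & $1.257\pm0.097$\\
$B_s\to\Jp\eta$ & $(4.45\pm0.25)\times10^{-4}$ & 1.429 & 1.733 & $0.853\pm0.024$\\\hline
\end{tabular}
\caption{Reduced amplitudes, in units of the central value of $\rho_1$. The second row is twice the $K_S$ result of \cite{LHCbfs}. The others are world averages \cite{PDG}, those for the $\eta$ as listed in \cite{KM}.\label{tab:br}}
\end{table}

The first three rows predict
\begin{equation}
0.567\sqrt{\frac{BR(B_d\to\Jp\eta)}{10^{-5}}}+0.404\sqrt{\frac{BR(B_s\to\Jp\eta)}{10^{-4}}}=1.45\pm0.04\pm0.09 .
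\end{equation}
The first error is experimental. The second is an estimate of the second-order terms, $\eps^2$ with $\eps=0.3$. The measured left-hand side is $1.48\pm0.05$. The individual amplitudes depart from the symmetry limit by 15--26\%, while the sum rule is satisfied within $0.03\pm0.06$.

If only the ratio of the two $\eta$ branching ratios, $0.028\pm0.005$, is taken from experiment, we obtain
\begin{equation}
\begin{aligned}
BR(B_d\to\Jp\eta)&=(1.18\pm0.13\pm0.15)\times10^{-5},\\
BR(B_s\to\Jp\eta)&=(4.3\pm0.4\pm0.5)\times10^{-4}.
\end{aligned}
\end{equation}
The estimated theoretical error is 12\%, compared with 40\% at fixed $\theta_P$ in \cite{Skands}. The result is also independent of whether the pattern of $\eta'$ rates seen by LHCb \cite{LHCbeta} is due to a gluonic component or to singlet production.

\section{Branchings for $B_{d,s}\to\eta\,\ell^+\ell^-$}
\label{sec:ll}

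The currents $\bar b\,\Gamma q$ have the same flavour structure as $O_c^q$, and their form factors are real. Equation~(\ref{eq:sum}) therefore applies to each of $f=f_+,f_0,f_T$, at fixed $q^2$ away from the poles:
\begin{equation}
|f^{B_d\to\eta}|+|f^{B_s\to\eta}|=\sqrt{\tfrac23}\left(f^{B\to K}+f^{B_s\to K}-\tfrac12f^{B\to\pi}\right)+\Ord(\eps^2).
\label{eq:ff}
\end{equation}
Here $f^{B\to\pi}$ refers to the charged pion. The right-hand side involves no disconnected diagrams on the lattice. By isospin, $f_+^{B_d\to\eta}$ is measured in $B^+\to\eta\,\ell^+\nu$. Equation~(\ref{eq:ff}) then gives $f_+^{B_s\to\eta}$, the main input to the $B_s\to\eta\,\mu^+\mu^-$ branching ratio, without $\theta_P$.

The same relation holds for charm, where it shows the size of the neglected terms. At $q^2=0$, the lattice values of $f_+$ for $D\to K$, $D_s\to K$ and $D\to\pi$ are $0.745$, $0.631$ and $0.630$ \cite{FNAL}. The right-hand side is then $0.866$. BESIII finds $0.345\pm0.009$ and $0.464\pm0.010$ for $D\to\eta$ and $D_s\to\eta$ \cite{BES}, whose sum is $0.809\pm0.013$. In the normalization of table~\ref{tab:br} the difference is $0.09$. This supports the error assigned in section~\ref{sec:br}, although it is not a bound on it.

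\section{Extension to $B_s\to J/\psi\,\phi$}
\label{sec:vec}

The vector mesons are almost ideally mixed, so the second assumption of section~\ref{sec:ana} must be changed. We expand instead around the nonet limit. For both $c$ and $u$, we count the Zweig-violating amplitudes and the deviation $\vartheta$ from ideal mixing as $\Ord(\eps)$. This is an additional assumption. We also treat the resonances as narrow and separated by an amplitude analysis.

For a fixed transversity state, let modes 1 to 5 be the decays to $J/\psi$ and
\[
K^{*0}\ (B_d),\quad\bar K^{*0}\ (B_s),\quad\rho^0\ (B_d),\quad\omega\ (B_d),\quad\phi\ (B_s),
\]
with the $K^*$ observed in $K_S\pi^0$ and $g_f=1,1,-1/\sqrt2,1/\sqrt2,1$. Let mode 7 be $B_d\to\Jp\phi$, with $g_7=1$ and $\phi=s\bar s+\vartheta(u\bar u+d\bar d)$. For a nonet matrix $V$, through first order,
\begin{equation}
T_{q'q}(V)=X^{(0)}V_{q'q}+y_1(MV)_{q'q}+y_2(VM)_{q'q}+\delta_{q'q}\left(E_XV_{uu}+Y_X\tr V\right).
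\end{equation}
The differences $X_f-X^{(0)}$ for $f=1,\dots,5$ are
\[
y_2,\qquad y_1,\qquad-E_X,\qquad E_X+2Y_X,\qquad y_1+y_2+Y_X ,
\]
and $X_7=Y_X+\vartheta X^{(0)}$. It follows that $\sum w_fX_f=-2X_7+2\vartheta X^{(0)}$.

To first order, $r_f-p=(u_f-pc_f)/C$. The term in $\vartheta$ cancels in this combination, and in the remaining first-order term we may put $p=r_3$ and $C=c_3$:
\begin{equation}
\sum_fw_fr_f=-2\,\frac{u_7c_3-u_3c_7}{c_3^2}+\Ord\!\left(\eps^2\,\frac{\U}{C}\right).
\end{equation}
Finally, $(z_d-z_d^*)(u_7c_3-u_3c_7)=A_7\bar A_3-\bar A_7A_3$. Equations~(\ref{eq:delta}) and~(\ref{eq:result}) therefore hold for each transversity state, with
\begin{equation}
|\Omega|=\frac{4\lb\,|A_3\bar A_3A_7\bar A_7|^{1/2}}{|c_3|^2}\left|\sin\frac{\Phi_7-\Phi_3}{2}\right|\;\le\;\frac{4\lb\rho_3\rho_7}{|c_3|^2}.
\end{equation}
The singlet contribution to $B_s\to\Jp\phi$, which is left unconstrained in \cite{DFM}, is thus fixed in modulus by $B_d\to\Jp\phi$. First-order SU(3) breaking cancels as before.

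\section{Conclusion}
\label{sec:concl}

The decays \Bds\ complete the set of modes needed to cancel first-order SU(3) breaking in the penguin amplitudes of $B\to\Jp P$. The resulting formula, eq.~(\ref{eq:result}), gives $\phi_d-\phi_s$ with a hadronic error $\Ord(\lb a\eps^2)$ in place of $\Ord(\lb a\eps)$, subject to the two qualifications on its square root. It needs no mixing angle, no form factor and no assumption about annihilation topologies or electroweak penguins in the $V_{ub}$ amplitude. With the Zweig rule as an expansion parameter, it extends to $B_s\to\Jp\phi$.

The angle $\gamma$ follows when $\Delta m_d/\Delta m_s$ is added. From the decay observables alone, first-order breaking cannot be removed from $\gamma$, nor from $\phi_d$ and $\phi_s$ separately.

The phase relation awaits time-dependent measurements of the $\eta$ modes. The corresponding sum rule for the branching ratios can already be tested, and it holds within the present errors.

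\end{document}
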